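\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{palatino}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\m}{\mathsf{m}}
\renewcommand{\phi}{\varphi}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{Counting the Modes of a Gaussian Mixture by Matching Moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kashyap and Krishnapur proved that a finite mixture of unit-variance Gaussians
with means in $[-A,A]$ can have $\Omega(A^2)$ modes. We give a short proof that
needs no Fourier analysis, no truncation and no error estimate. A density that
shares many moments with the standard Gaussian density must cross it many
times, and we arrange for the ratio of the two densities to be a Gaussian
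mixture. The same construction gives their result under a variance constraint,
and a product gives their $\Omega(A^{2d})$ bound in $\R^d$.
\end{abstract}

\maketitle

\section{Introduction}

Consider the channel that adds standard Gaussian noise to an input confined to
$[-A,A]$. Smith \cite{Smith71} showed that its capacity is attained by an input
with finitely many values. Dytso, Yagli, Poor and Shamai \cite{DYPS20} bounded
the number of these values by counting the modes, that is, the local maxima, of
the output density. This density has the form
\begin{equation}\label{eq:mix}
\sum_j p_j\,\phi(x-a_j),\qquad \phi(x)=\frac{1}{\sqrt{2\pi}}\,e^{-x^2/2},
\end{equation}
with finitely many centres $a_j\in[-A,A]$ and positive weights $p_j$ of total
mass $1$. Write $\m(A)$ for the largest number of modes of such a function.
Dytso et al.\ proved that $\m(A)=O(A^2)$ and conjectured that $\m(A)=O(A)$.
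Kashyap and Krishnapur \cite{KK20} refuted the conjecture by showing that
$\m(A)=\Omega(A^2)$. The purpose of this note is to give a simpler proof of
their theorem, in the following explicit form.

\begin{proposition}\label{prop:1}
$\m(A)>A^2/8$ for every $A>0$.
\end{proposition}

\begin{remark}
We know of two earlier proofs. Kashyap and Krishnapur truncate an infinite sum
of equally spaced Gaussians, whose oscillation they compute by Poisson
summation. Polyanskiy and Wu \cite[Section~5.4]{PW20a} have a shorter argument,
in which they truncate a sinusoidal mixing density; to obtain a finite mixture,
one must then also discretize it. Both proofs use the Fourier transform to find
an exponentially small ripple, and a tail bound to show that the truncation
error is smaller still. The proof below never measures the ripple. It starts
with a finite mixture, and an exact orthogonality relation forces that mixture
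to oscillate. It also gives a better constant: Remark~\ref{rem:quarter} raises
$1/8$ to $1/4$, whereas the construction in \cite{KK20} yields $1/(4\pi)$
asymptotically. Unlike that construction, ours does not have equal weights or
equal spacings.
\end{remark}

Two extensions are proved in \cite{KK20}, and we recover both. For the first,
let $\m_\#(A)$ be defined like $\m(A)$, but with the added requirement that the
mixing distribution $\sum_j p_j\delta_{a_j}$ have variance at most $1$.

\begin{proposition}\label{prop:2}
$\m_\#(A)>A^2/50$ for every $A>0$.
\end{proposition}

For the second, let $\m_d(A)$ be the supremum of the number of modes over
finite mixtures of Gaussians on $\R^d$ with identity covariance and centres in
$[-A,A]^d$.

\begin{proposition}\label{prop:3}
$\m_d(A)>(A^2/8)^d$ for every $A>0$ and $d\ge1$.
\end{proposition}

\subsection*{\emph{A sketch of the proofs}}
Let $Z$ be a standard Gaussian variable. Take an independent variable $T$ with
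finitely many values, all in $[-2\sqrt n,2\sqrt n]$, whose first $2n$ moments
are those of $Z$. Then $(T+Z)/\sqrt2$ has these same moments, so its density
exceeds $\phi$ on at least $n+1$ separate intervals. The ratio of that density
to $\phi$ therefore has at least $n+1$ modes. But the ratio is a constant
multiple of a mixture \eqref{eq:mix}, centred at the values of $\sqrt2\,T$.
This is the whole proof of Proposition~\ref{prop:1}. For
Proposition~\ref{prop:2} we choose $T$ with one outlying value, which then
receives nearly all the weight in the mixture. For Proposition~\ref{prop:3} we
take a product.

The ingredients are old. The law of $T$ is the Gauss--Hermite quadrature rule,
which we construct from a tridiagonal matrix as in Golub and Welsch
\cite{GW69}. Creating an outlying node by changing one matrix entry is the
Gauss--Radau device of Golub \cite{Golub73}. The crossing argument is the
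classical one used to locate the zeros of orthogonal polynomials
\cite[Section~3.3]{Szego75}. Diakonikolas, Kane and Stewart \cite{DKS17} added
Gaussian noise to the quadrature rule in order to get a density with Gaussian
moments. Closest to our construction is a second paper of Polyanskiy and Wu
\cite{PW20b}, which uses the rule to build a mixture with centres in $[-A,A]$
that is extremely flat near the origin. Our contribution is the observation
that the moment identities alone produce the modes; we have not found it in the
literature.

\section{Proof of Proposition~\ref{prop:1} and Proposition~\ref{prop:2}}

Throughout, $n\ge0$ is an integer, and $T$ is a random variable, independent of
$Z$, with a finitely supported law $\sum_j w_j\delta_{t_j}$. We say that $T$
\emph{matches $2n$ moments} if $\E\,p(T)=\E\,p(Z)$ for every polynomial $p$ of
degree at most $2n$. Define
\begin{equation}\label{eq:f}
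f(x)=\sqrt2\,\sum_j\frac{w_j}{\phi(t_j)}\,\phi\bigl(x-\sqrt2\,t_j\bigr).
\end{equation}
Up to a positive factor, which does not affect modes, this is a mixture with
centres $\sqrt2\,t_j$.

\begin{lemma}\label{lem:modes}
If $T$ matches $2n$ moments, then $f$ has at least $n+1$ modes.
\end{lemma}

\begin{proof}
Since $\phi(x)\,\phi(x-\sqrt2\,t)=\phi(t)\,\phi(\sqrt2\,x-t)$, we have
\[
f(x)\phi(x)=\sqrt2\,\sum_j w_j\,\phi(\sqrt2\,x-t_j),
\]
which is the density of $(T+Z)/\sqrt2$. The first $2n$ moments of this variable
do not change if $T$ is replaced by an independent copy of $Z$, and that
replacement makes it standard Gaussian. Hence
\begin{equation}\label{eq:orth}
\int_\R p(x)\,\bigl(f(x)-1\bigr)\,\phi(x)\,dx=0
\qquad\text{whenever }\deg p\le 2n.
\end{equation}

The set $\{f>1\}$ is open and bounded. Each of its component intervals contains
a mode, because $f=1$ at the endpoints. Suppose that the components are
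$(\alpha_1,\beta_1),\dots,(\alpha_r,\beta_r)$ with $0\le r\le n$. The
polynomial $p(x)=\prod_{i=1}^r(x-\alpha_i)(x-\beta_i)$ is negative on $\{f>1\}$
and nonnegative elsewhere. Thus $p\cdot(f-1)\le0$ everywhere, with strict
inequality for large $|x|$. This contradicts \eqref{eq:orth}.
\end{proof}

It remains to supply $T$. The quadrature rule is textbook material, but its
proof is short enough to include. For $b\in\R$, let $J_b$ be the symmetric
matrix
\[
J_b=\begin{pmatrix}
0&\sqrt1&&\\
\sqrt1&\ddots&\ddots&\\
&\ddots&0&\sqrt n\\
&&\sqrt n&b
\end{pmatrix}
\]
acting on $\R^{n+1}$, with standard basis $e_0,\dots,e_n$. (Only $b=0$ is
needed for Proposition~\ref{prop:1}.) Let $t_0\le\dots\le t_n$ be its
eigenvalues, and let $u_0,\dots,u_n$ be corresponding orthonormal eigenvectors.
The numbers $w_j=\langle u_j,e_0\rangle^2$ sum to $1$.

\begin{lemma}\label{lem:quad}
With these $t_j$ and $w_j$, the variable $T$ matches $2n$ moments. If $b=0$,
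then $|t_j|\le2\sqrt n$ for all $j$.
\end{lemma}

\begin{proof}
Recall \cite[Section~5.5]{Szego75} that the normalized Hermite polynomials,
given by $h_{-1}=0$, $h_0=1$ and
\[
x\,h_k(x)=\sqrt{k+1}\,h_{k+1}(x)+\sqrt k\,h_{k-1}(x),
\]
satisfy $\E\,h_k(Z)h_l(Z)=\delta_{kl}$. For $k<n$, the vector $J_be_k$ is given
by the same recursion, so $h_k(J_b)e_0=e_k$ for $k\le n$. Therefore, for
$k,l\le n$,
\[
\E\,h_k(T)h_l(T)=\langle h_k(J_b)e_0,\,h_l(J_b)e_0\rangle=\delta_{kl}
=\E\,h_k(Z)h_l(Z).
\]
The products $h_kh_l$ span the polynomials of degree at most $2n$, which proves
the first claim. The second holds because the absolute row sums of $J_0$ are at
most $2\sqrt n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:1}]
Take $n=\lfloor A^2/8\rfloor$ and $b=0$. By the two lemmas, the centres of $f$
satisfy $|\sqrt2\,t_j|\le\sqrt{8n}\le A$, and $f$ has at least $n+1>A^2/8$
modes.
\end{proof}

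\begin{remark}\label{rem:quarter}
The factor $\sqrt2$ can be replaced by any $\sigma>1$. Put
$\tau=\sqrt{\sigma^2-1}$ and
$f_\sigma(x)=\sigma\sum_j w_j\,\phi(x-\sigma t_j)/\phi(t_j)$. The identity
$\phi(x)\,\phi(\tau x-\sigma t)=\phi(t)\,\phi(\sigma x-\tau t)$ shows that
$f_\sigma(\tau x)\phi(x)$ is the density of $(\tau T+Z)/\sigma$. The proof of
Lemma~\ref{lem:modes}, applied to $f_\sigma(\tau x)$, then gives $n+1$ modes.
Letting $\sigma$ be close to $1$, we get $\m(A)\ge n+1$ whenever $A>2\sqrt n$.
Hence $\m(A)\ge A^2/4$ for all $A>0$.
\end{remark}

\begin{proof}[Proof of Proposition~\ref{prop:2}]
Take $n=\lfloor A^2/50\rfloor$. If $n=0$, a single Gaussian suffices, so assume
that $n\ge1$ and take $b=6\sqrt n$. By the two lemmas, $f$ has at least
$n+1>A^2/50$ modes. We must check its centres and its variance.

We have $\langle J_bv,v\rangle=\langle J_0v,v\rangle+b\langle v,e_n\rangle^2$
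and $\|J_0\|\le2\sqrt n$. On unit vectors, this form lies between $-2\sqrt n$
and $8\sqrt n$. It is at most $2\sqrt n$ when $v\perp e_n$, and it equals
$6\sqrt n$ at $v=e_n$. By the min--max principle,
\[
|t_j|\le2\sqrt n\quad(j<n),\qquad 6\sqrt n\le t_n\le8\sqrt n.
\]
So the centres lie in an interval of length $10\sqrt{2n}\le2A$. A translation
moves them into $[-A,A]$ without changing the variance or the number of modes.

The polynomial $q(x)=\prod_{j<n}(x-t_j)$ is monic, so it equals
$\sqrt{n!}\,h_n$ plus a combination of $h_0,\dots,h_{n-1}$. Consequently
\[
w_n\,(100n)^n\ \ge\ w_n\,q(t_n)^2\ =\ \E\,q(T)^2\ =\ \E\,q(Z)^2
\ \ge\ n!\ \ge\ (n/e)^n,
\]
and thus $w_n\ge(100e)^{-n}$. By \eqref{eq:f}, the mixture weights $p_j$ are
proportional to $w_je^{t_j^2/2}$, so
\[
1-p_n\ \le\ \frac{\sum_{j<n}w_je^{t_j^2/2}}{w_ne^{t_n^2/2}}
\ \le\ \frac{e^{2n}}{(100e)^{-n}\,e^{18n}}\ =\ (100e^{-15})^n\ <\ 10^{-4n}.
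\]
The variance is at most the second moment about the last centre, which is at
most $200n\,(1-p_n)<200n\cdot10^{-4n}<1$.
\end{proof}

\section{Proof of Proposition~\ref{prop:3}}

Let $g$ be a mixture \eqref{eq:mix} with more than $A^2/8$ modes, as provided
by Proposition~\ref{prop:1}. We use the standard product construction (compare
\cite{EFR13}) and set $G(x_1,\dots,x_d)=g(x_1)\cdots g(x_d)$. Expanding the
product shows that $G$ is a finite mixture of Gaussians with identity
covariance and centres in $[-A,A]^d$. The modes of $g$ are strict, since $g$ is
analytic and nonconstant. As $g>0$, every $d$-tuple of modes of $g$ is a strict
local maximum of $G$, and there are more than $(A^2/8)^d$ such tuples. \qed

\section{A Concluding Remark}

A univariate mixture of $n+1$ unit-variance Gaussians has at most $n+1$ modes
\cite{Sil81}, so our one-dimensional examples have exactly one mode per
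component. Their centres may also be as close together as possible. The
eigenvalues of $J_0$ are the zeros of $h_{n+1}$, and Remark~\ref{rem:quarter}
in fact gives $n+1$ modes as soon as $A$ exceeds the largest of these zeros.
For $n=1$ this is the familiar threshold $A>1$ for bimodality. We do not know
whether it is the exact threshold for every $n$. If it is, then
$\m(A)\sim A^2/4$.

\end{document}
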